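\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbf{E}}
\newcommand\PP{\mathbf{P}}
\newcommand\sE{\mathcal{E}}
\newcommand\sC{\mathcal{C}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\one{\mathbf{1}}
\newcommand\df{\textbf}

\title[Ising percolation on hyperbolic triangular tilings]{The percolation threshold of the Ising model on triangular tilings of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spin clusters of the ferromagnetic Ising model on the regular triangular tiling of the hyperbolic plane with vertex degree $n$. For every $n\geq 7$ we show that there is a single threshold $J_*$, strictly larger than the critical coupling constant. For $J<J_*$, every Gibbs measure has infinitely many infinite clusters of each sign. For $J\geq J_*$, the measure with ``$+$''-boundary conditions has one infinite ``$+$''-cluster and no infinite ``$-$''-cluster. The transition is continuous and sharp. The main step is to prove that these measures increase stochastically with $J$ on a half-line containing $J_*$ in its interior.
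\end{abstract}

\maketitle

\section{Introduction}

An Ising configuration divides a graph into connected sets of equal spins, and one may ask which signs form infinite clusters. On the Euclidean triangular lattice the two signs do not percolate together. In the hyperbolic plane they can. For i.i.d.\ spins this is the intermediate phase of Benjamini and Schramm \cite{BS96,BS01}; see \cite{GL,GHZ} for recent developments. We are interested in the coupling constants $J$ for which this coexistence survives the ferromagnetic interaction.

Li \cite[Theorem 3.3 and Corollary 3.4]{Li} studied the question on the triangular tiling of degree $n\geq7$. She proved that there are infinitely many infinite clusters of each sign when $J$ is below the critical coupling constant $J_c$. The same holds for invariant Gibbs measures when $(1+e^{2n|J|})^{-1}$ exceeds the critical probability of Bernoulli site percolation. In the other direction, let $J_u^w$ be the uniqueness threshold of the wired random cluster model. She proved that the measure $\mu_J^+$ with ``$+$''-boundary conditions has no infinite ``$-$''-cluster when $J\geq J_u^w$. The coexistence results were extended to other planar graphs in \cite{Li2}. For $\mu_J^+$ these results leave an interval of coupling constants undecided, and they do not show that the behavior changes only once.

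The obstacle is that the law of the spins need not be monotone in $J$; see \cite[Section 6.5]{GHM}. Liggett and Steif \cite{LS} proved that on regular trees $\mu_J^+$ increases stochastically for $J>J_c$. Ray and Spinka \cite{RS} proved this for sufficiently large $J$ on non-amenable graphs of bounded degree. They also showed that the conclusion fails on amenable graphs, and that in general it does not extend to all $J>J_c$. Monotonicity at very low temperature does not help here, since we need it at the point where the ``$-$''-clusters are critical.

In this paper we determine the numbers of infinite clusters under $\mu_J^+$, in terms of one threshold, for all $J\geq 0$ and all $n\geq7$. Below the threshold the result holds for every Gibbs measure, invariant or not.

The proof has two parts. First, we express the derivative in $J$ of an increasing observable using two independent copies of the model. Conditioning on one copy and applying the FKG inequality to the other reduces monotonicity to an isoperimetric inequality. This gives an explicit criterion involving only the law of the spins on one face. Second, we show that the absence of infinite ``$-$''-clusters forces the criterion to hold. The case $n=7$ needs some numerical estimates, all of which can be checked by hand.

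Several ingredients are borrowed. The sum and difference of two copies are the classical variables of \cite{Leb}, and flipping clusters of the difference is the cluster swapping of \cite{Sh,EHL}. The sharpness argument is that of Duminil-Copin, Raoufi and Tassion \cite{DRT}, in the form given by Hutchcroft \cite{H20}. Combining sharpness with exponential growth is an idea from \cite{H16}. At the threshold itself we follow Benjamini, Lyons, Peres and Schramm \cite{BLPS}.

The paper is organized as follows. In Section \ref{s:res} we state the main results. In Section \ref{s:cov} we prove the criterion for monotonicity, and in Section \ref{s:sharp} we show that monotonicity in this form implies sharpness. In Section \ref{s:apr} we verify the criterion when the ``$-$''-clusters are finite. In Section \ref{s:inf} we treat the case in which they are not. In Section \ref{s:proof} we prove the main theorems. Appendix \ref{s:app} contains two deterministic lemmas.

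\section{Ising model on triangular tilings of the hyperbolic plane}\label{s:res}

In this section, we fix notation and state the main results.

Let $G=(V,E)$ be the regular triangular tiling of the hyperbolic plane with vertex degree $n\geq7$, and fix $o\in V$. Let $\lambda>1$ be defined by
\[
\lambda+\lambda^{-1}=n-4 .
\]
For finite $\Lambda\subset V$ and $J,h\geq0$, let $\mu_{\Lambda,J,h}$ be the probability measure on configurations $\sigma\in\{\pm1\}^V$ equal to $+1$ outside $\Lambda$, with weights
\[
\exp\Big(J\sE(\sigma)+h\sum_{x\in\Lambda}\sigma_x\Big),\qquad \sE(\sigma)=\sum_{xy\in E:\ \{x,y\}\cap\Lambda\neq\emptyset}\sigma_x\sigma_y .
\]
We write $\prec$ for stochastic domination. As $\Lambda\uparrow V$ these measures decrease to a measure $\mu^+_{J,h}$, which is $\mathrm{Aut}(G)$-invariant and ergodic. We omit $h$ when it is zero. Let $\mu_J^-$ be the image of $\mu_J^+$ under $\sigma\mapsto-\sigma$. Every Gibbs measure $\mu$ with coupling constant $J$ and zero field satisfies $\mu_J^-\prec\mu\prec\mu_J^+$. Put $J_c=\inf\{J:\mu_J^+\neq\mu_J^-\}$. See \cite{GHM} for these facts and for the FKG inequality.

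A \df{cluster} is a maximal connected set of vertices with equal spins. A \df{contour} is a connected component of the set of dual edges that separate opposite spins. Let $s_+$, $s_-$ and $t$ be the numbers of infinite ``$+$''-clusters, infinite ``$-$''-clusters and infinite contours. Let $K$ be the ``$-$''-cluster of $o$, which is empty if $\sigma_o=+1$, and put
\[
\theta(J)=\mu_J^+(|K|=\infty).
\]

\begin{theorem}\label{main}
For every $n\geq7$ there is $J_*\in(J_c,\infty)$ with the following properties.
\begin{enumerate}[label=\Roman*.]
\item If $0\leq J<J_*$, then $(s_+,s_-,t)=(\infty,\infty,\infty)$ a.s.\ under every Gibbs measure with coupling constant $J$.
\item If $J\geq J_*$, then $(s_+,s_-,t)=(1,0,0)$ $\mu_J^+$-a.s., and $(s_+,s_-,t)=(0,1,0)$ $\mu_J^-$-a.s.
\item If $J>J_*$, then $\mu_J^+(|K|\geq m)$ decays exponentially in $m$. As $J\uparrow J_*$ we have $\theta(J)\to0$ and $\liminf\theta(J)/(J_*-J)>0$.
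\item The threshold satisfies
\[
\frac{\log(\lambda-1)}{2(n-2)}\leq J_*\leq\frac{1+\log\lambda}{2(\lambda-1)} .
\]
In particular, $J_*=(\log n+O(1))/(2n)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mono}
For every $n\geq 7$ there is $\epsilon>0$ such that, for all $J\geq J_*-\epsilon$, all finite $\Lambda$ and all increasing functions $f$,
\begin{equation}\label{diff}
\frac{d}{dJ}\mu_{\Lambda,J}(f)\geq\frac1{100}\sum_{x\in\Lambda}\Cov_{\mu_{\Lambda,J}}(f,\sigma_x).
\end{equation}
Consequently $\mu_J^+\prec\mu_{J'}^+$ whenever $J_*-\epsilon\leq J\leq J'$.
\end{theorem}

\begin{remark}
Part III of \cite[Theorem 3.3]{Li} gives $J_*\leq J_u^w$. Comparison with Bernoulli bond percolation, duality \cite{BS01}, and the isoperimetric bound on the critical probability of the dual graph \cite{BS96,HJL} give
\[
2J_u^w\geq\log\Big(1+\sqrt{(n-6)/(n-2)}\Big).
\]
Hence $J_*<J_u^w$ for $n\geq11$, and $J_*/J_u^w\to0$ as $n\to\infty$. We do not prove the strict inequality for $7\leq n\leq10$, and we do not consider $J<0$. For free boundary conditions, coexistence ends instead at the uniqueness threshold of the free random cluster model; see Parts II and IV of \cite[Theorem 3.3]{Li}.
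\end{remark}

We shall use two known results. For $U\subset V$, let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$.

\begin{lemma}\label{iso}
For every finite $U\subset V$ we have $|U\cup\partial U|\geq\lambda|U|$.
\end{lemma}
\begin{proof}
The vertex Cheeger constant of $G$ is $\lambda-1$; see \cite[Theorem 18]{HP}.
\end{proof}

\begin{lemma}\label{cont}
The measure $\mu^+_{J,h}$ is weakly continuous in $(J,h)\in(0,\infty)\times[0,\infty)$, and $\mu^+_{J_c}=\mu^-_{J_c}$.
\end{lemma}
\begin{proof}
See \cite[Theorems 1.1 and 1.4]{H23}, which apply to all non-amenable unimodular transitive graphs.
\end{proof}

Let $\{x,y,z\}$ be a face of $G$. With $\mu=\mu^+_{J,h}$, define
\begin{align*}
q&=\mu(\sigma_x=-1\mid\sigma_y=-1),& r&=\mu(\sigma_x=-1\mid\sigma_y=+1),\\
b&=\mu(\sigma_x=-1\mid\sigma_y=-1,\ \sigma_z=+1),& a&=\mu(\sigma_x=+1\mid\sigma_y=\sigma_z=+1).
\end{align*}
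By symmetry these numbers do not depend on the face or on the order of its vertices. Unless a field is mentioned, they are evaluated at $h=0$. By the Griffiths inequalities $r$ is non-increasing and $a$ is non-decreasing in $J$. By the FKG inequality $a\geq 1-r$.

\begin{definition}\label{adm}
We call $J$ \df{admissible} if
\begin{itemize}
\item $e^{2J}\geq1.45$, $r\leq0.155$ and $a\geq0.864$, in the case $n=7$;
\item $e^{2J}\geq4/3$ and $r\leq0.171$, in the case $n=8$;
\item $e^{2J}\geq n/(n-2)$ and $r\leq3/(2n+3)$, in the case $n\geq9$.
\end{itemize}
\end{definition}

If $J$ is admissible, then so is every $J'\geq J$.

\section{A criterion for monotonicity}\label{s:cov}

In this section, we prove that \eqref{diff} holds at every admissible $J$. Lemma \ref{two} bounds the derivative from below by a boundary sum minus a volume sum of a nonnegative function $u$. Lemma \ref{har} shows that $u$ cannot drop much along an edge, so that by non-amenability the boundary sum is the larger one.

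Fix $\Lambda$, $J$ and an increasing function $f$. All covariances in this section are taken under $\mu_{\Lambda,J}$. Let $\sigma,\sigma'$ be independent with law $\mu_{\Lambda,J}$. Let $\zeta$ be an independent Bernoulli bond percolation on $G$ with parameter $1-e^{-4J}$. Put
\[
M=\{x:\sigma_x=-1\},\qquad W=\{x\in M:\sigma'_x=+1\}.
\]
For $y\in W$, let $\sC(y)$ be the set of vertices joined to $y$ by $\zeta$-open paths in $W$, and let $\sigma^{\sC(y)}$ be $\sigma$ with the spins in $\sC(y)$ changed to $+1$. Define
\[
g_y=\one_{\{y\in W\}}\big(f(\sigma^{\sC(y)})-f(\sigma)\big),\qquad u(y)=\EE[g_y\mid\sigma].
\]
For fixed $\sigma$, the variable $g_y$ is nonnegative and \emph{increasing} in $(\sigma',\zeta)$. The function $u$ vanishes outside $M$. Write
\begin{equation}\label{defB}
B(u)=\sum_{y\in M}\ \sum_{x\notin M,\ x\sim y}u(y).
\end{equation}
Conditioning spins to be $+1$ preserves the domination $\mu_J^+\prec\mu_{\Lambda,J}$. Hence, for every face $\{x,y,z\}$,
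\begin{equation}\label{finvol}
\PP(\sigma'_x=-1\mid\sigma'_y=+1)\leq r,\qquad \PP(\sigma'_x=+1\mid\sigma'_y=\sigma'_z=+1)\geq a.
\end{equation}

\begin{lemma}\label{two}
We have
\[
\sum_{x\in\Lambda}\Cov(f,\sigma_x)=2\,\EE\sum_yu(y),\qquad
\Cov(f,\sE)\geq2\,\EE\Big[B(u)-nr\sum_yu(y)\Big].
\]
\end{lemma}

\begin{proof}
Let $\bar\sigma=(\sigma+\sigma')/2$ and $d=(\sigma-\sigma')/2$, so that $W=\{d=-1\}$. Then
\[
\sigma_x\sigma_y+\sigma'_x\sigma'_y=2(\bar\sigma_x\bar\sigma_y+d_xd_y),\qquad
\sigma_x\sigma_y-\sigma'_x\sigma'_y=2(\bar\sigma_xd_y+d_x\bar\sigma_y).
\]
By the first identity, given $\bar\sigma$, the restriction of $d$ to $\{\bar\sigma=0\}$ is an Ising model with coupling constant $2J$, zero field and free boundary conditions. The $\zeta$-open edges $xy$ with $d_x=d_y\neq0$ form its random cluster representation. By the Edwards--Sokal coupling, given $\bar\sigma$ and these edges, the signs of $d$ on their components are independent and uniform. Flipping the sign of the component of $y$ therefore gives, for any function $\psi$ of $\bar\sigma$,
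\begin{equation}\label{swap}
\EE[f(\sigma)\,d_y\,\psi(\bar\sigma)]=\EE[g_y\,\psi(\bar\sigma)].
\end{equation}
Since $\Cov(f,\sigma_y)=2\,\EE[f(\sigma)d_y]$, the choice $\psi=1$ proves the first claim.

The second identity and \eqref{swap} give
\[
\Cov(f,\sE)=\EE\big[f(\sigma)(\sE(\sigma)-\sE(\sigma'))\big]=2\sum_y\sum_{x\sim y}\EE[g_y\bar\sigma_x].
\]
Now $\bar\sigma_x=\one_{\{x\notin M\}}-\one_{\{\sigma'_x=-1\}}$. The first indicator contributes $2\,\EE B(u)$. For the second, fix $\sigma$ and note that $g_y$ vanishes unless $\sigma'_y=+1$. The FKG inequality for $(\sigma',\zeta)$ conditioned on $\sigma'_y=+1$, together with \eqref{finvol}, gives
\[
\EE[g_y\one_{\{\sigma'_x=-1\}}\mid\sigma]\leq r\,u(y).
\]
Summing over $x$ and $y$ completes the proof.
\end{proof}

Let $xy$ be an edge, and let $z_1,z_2$ be the common neighbors of $x$ and $y$. Let $v_i\neq x$ be the other common neighbor of $y$ and $z_i$. Let $w_i\neq y$ be the other common neighbor of $x$ and $z_i$. These eight vertices are distinct. We call the sets $\{z_i,v_i,w_i\}$, $i=1,2$, the \df{wings} of $xy$, and write $\nu(x,y)\in\{0,1,2\}$ for the number of wings contained in $M$.

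\begin{lemma}\label{har}
Let $0<p\leq1-e^{-4J}$, $r\leq r_0<1$ and $0\leq a_0\leq a$. Put $p_1=p+(1-p)p^2$, and suppose that
\begin{equation}\label{c01}
c_0\leq(1-r_0)p,\qquad
c_1\leq(1-r_0)(1-p)\Big(1-\frac{p_1^2}2\Big)a_0\big(p+a_0(1-p)p^2\big)^2 .
\end{equation}
Then for all adjacent $x,y\in M$,
\begin{equation}\label{harn}
u(x)\geq\big(c_0+\nu(x,y)\,c_1\big)\,u(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$. Let $A$ be the event that $x,y\in W$ and $\sC(x)=\sC(y)$. It is increasing in $(\sigma',\zeta)$, and $g_x=g_y$ on $A$. The FKG inequality, conditioned on $\sigma'_y=+1$, gives
\[
u(x)\geq u(y)\,\PP(A\mid\sigma,\ \sigma'_y=+1).
\]
To bound the last probability from below we may reduce the parameter of $\zeta$ to $p$. By \eqref{finvol}, the event $\sigma'_x=+1$ has conditional probability at least $1-r_0$. Condition on it as well.

If the $i$th wing lies in $M$, put
\[
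\rho_i=\one_{\{\sigma'_{z_i}=+1\}}\big(p+(1-p)p^2\one_{\{\sigma'_{v_i}=+1\}}\big)\big(p+(1-p)p^2\one_{\{\sigma'_{w_i}=+1\}}\big),
\]
and otherwise put $\rho_i=0$. Given $\sigma'$, there is probability at least $\rho_i$ that $y$ is joined in $W$ to $z_i$, directly or through $v_i$, and that $z_i$ is joined in $W$ to $x$, directly or through $w_i$. The two wings and the edge $xy$ use disjoint sets of edges. Since $\rho_i\leq p_1^2$, the probability of $A$ given $\sigma'$ is at least
\[
p+(1-p)(\rho_1+\rho_2-\rho_1\rho_2)\geq p+(1-p)\Big(1-\frac{p_1^2}{2}\Big)(\rho_1+\rho_2).
\]
For a wing contained in $M$, the FKG inequality and \eqref{finvol} show that the conditional mean of $\rho_i$ is at least $a_0(p+a_0(1-p)p^2)^2$. This proves \eqref{harn}.
\end{proof}

\begin{proposition}\label{crit}
If $J$ is admissible, then \eqref{diff} holds for every finite $\Lambda$ and every increasing $f$.
\end{proposition}

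\begin{proof}
Let $c_0>0$ and $c_1\geq0$ satisfy \eqref{c01}, and put $c=c_0+2c_1$. Suppose that $c\leq1$ and $1/c_0-1/c\leq6/7$. By Lemmas \ref{har} and \ref{det}, we have $B(u)\geq(\lambda-1/c)\sum_yu(y)$ for every $\sigma$. The left side of \eqref{diff} equals $\Cov(f,\sE)$. By Lemma \ref{two}, it therefore suffices to arrange that
\[
\delta:=\lambda-\frac1c-nr_0\geq\frac1{100}.
\]

For $n=7$, take $(p,r_0,a_0)=(0.524,0.155,0.864)$. The right sides in \eqref{c01} exceed $0.442$ and $0.1107$, so we may take $c_0=0.44$, $c_1=0.11$ and $c=0.66$. Then $1/c_0-1/c<0.76$ and $\delta>2.618-1.516-1.085=0.017$.

For $n=8$, take $(p,r_0,a_0)=(7/16,0.171,0.829)$. The right sides in \eqref{c01} exceed $0.362$ and $0.09$, so we may take $c_0=0.36$, $c_1=0.07$ and $c=0.5$. Then $1/c_0-1/c<0.78$ and $\delta>3.732-2-1.368=0.364$.

For $n\geq9$, take $p=4(n-1)/n^2$, $r_0=3/(2n+3)$, $c_1=0$ and $c=c_0=(1-r_0)p$. Then
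\[
\frac1c=\frac{n(2n+3)}{8(n-1)}\leq\frac n4+0.71,\qquad \lambda\geq n-4.25,\qquad nr_0\leq1.5 .
\]
Hence $\delta\geq 0.75n-6.46\geq0.29$.
\end{proof}

\section{Sharpness along a monotone family}\label{s:sharp}

In this section, we adapt the argument of \cite{DRT,H20} to spin clusters. We shall apply the result once with the field as the parameter and once with the coupling constant.

\begin{lemma}\label{osss}
Let $\eta\in\{0,1\}^\Lambda$ have a strictly positive law satisfying the FKG lattice condition. Let $F,F'$ be $\{0,1\}$-valued functions of $\eta$, with $F$ increasing. If a decision tree computes $F'$ and queries $\eta_x$ with probability $\delta_x$, then $\Cov(F,F')\leq\sum_x\delta_x\Cov(F,\eta_x)$.
\end{lemma}
\begin{proof}
This is the two-function form of the inequality of \cite{DRT}; see \cite[Theorem 2.2]{H20}.
\end{proof}

Let $\tau$ range over an interval. Let $\mu_{\Lambda,\tau}$ denote either $\mu_{\Lambda,\tau,0}$, or $\mu_{\Lambda,J,\tau}$ with $J$ fixed. Write $\theta_m(\tau)$ for the infinite-volume probability that $|K|\geq m$, and $\theta_\infty(\tau)$ for its limit as $m\to\infty$.

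\begin{lemma}\label{sharp}
Suppose that there is $\delta>0$ with $\frac{d}{d\tau}\mu_{\Lambda,\tau}(f)\geq\delta\sum_{x\in\Lambda}\Cov(f,\sigma_x)$ for all $\tau$, all finite $\Lambda$ and all increasing $f$. Put $\kappa=\delta/(n+1)$, and let $\tau<\tau'$.
\begin{enumerate}[label=(\alph*)]
\item If $\theta_\infty(\tau)=0$, then $\theta_m(\tau')$ decays exponentially in $m$.
\item If $\theta_\infty(\tau')>0$, then $\theta_\infty(\tau)\geq\kappa(\tau'-\tau)/(1+2\kappa(\tau'-\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis implies that each $\theta_m$ is non-increasing. Put $\Sigma_m=\sum_{i=0}^{m-1}\theta_i\geq1$ and $\theta_m^\Lambda=\mu_{\Lambda,\tau}(|K|\geq m)$. Let $\eta=(1-\sigma)/2$ and $F=\one_{\{|K|\geq m\}}$.

Mark each vertex of $\Lambda$ independently with probability $1/m$, and let $F'$ indicate that $K$ contains a marked vertex. The ``$-$''-clusters are stochastically smaller in finite volume. Hence the ``$-$''-cluster of any given vertex contains a mark with probability at most $\Sigma_m/m$. It follows that $\Cov(F,F')\geq\theta^\Lambda_m(1/2-\Sigma_m/m)$.

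Given the marks, we compute $F'$ by exploring the ``$-$''-clusters of the marked vertices. A vertex is queried only if it is marked or if the ``$-$''-cluster of one of its neighbors contains a mark. This has probability at most $(n+1)\Sigma_m/m$. Apply Lemma \ref{osss}, average over the marks, and use the hypothesis with $f=-F$. We obtain
\begin{equation}\label{men}
-\frac{d}{d\tau}\theta_m^\Lambda\geq2\delta\sum_{x\in\Lambda}\Cov(F,\eta_x)\geq\kappa\Big(\frac m{\Sigma_m}-2\Big)\theta_m^\Lambda .
\end{equation}
Integrating the logarithmic derivative and letting $\Lambda\uparrow V$ gives
\begin{equation}\label{men1}
\theta_m(\tau')\leq\exp\Big(-\kappa(\tau'-\tau)\Big(\frac m{\Sigma_m(\tau)}-2\Big)\Big).
\end{equation}
Next integrate \eqref{men} itself, let $\Lambda\uparrow V$, divide by $m$, and sum over $1\leq m\leq L$. Since $\theta_m/\Sigma_m\geq\log(\Sigma_{m+1}/\Sigma_m)$, we find
\[
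\big(1+2\kappa(\tau'-\tau)\big)\sum_{m=1}^L\frac{\theta_m(\tau)}m\geq\kappa(\tau'-\tau)\log\Sigma_{L+1}(\tau').
\]
Dividing by $\log L$ yields
\[
\big(1+2\kappa(\tau'-\tau)\big)\theta_\infty(\tau)\geq\kappa(\tau'-\tau)\limsup_{L\to\infty}\frac{\log\Sigma_L(\tau')}{\log L}.
\]
If $\theta_\infty(\tau')>0$, the upper limit equals $1$, which proves (b). If $\theta_\infty(\tau)=0$, choose $\tau<\tau_1<\tau_2<\tau'$. The same inequality gives $\Sigma_m(\tau_1)=m^{o(1)}$. By \eqref{men1}, $\Sigma_m(\tau_2)$ is bounded. A second use of \eqref{men1} proves (a).
\end{proof}

\section{Coupling constants with no infinite ``$-$''-cluster}\label{s:apr}

In this section, we prove that $\theta(J)=0$ forces $J$ to be admissible. The idea is that $q$ must be small, since otherwise the exponential growth of $G$ would make the mean size of $K$ infinite. Lemma \ref{growth} is enough for $n\geq8$. For $n=7$ we refine it in Lemma \ref{seven}, and we add a lower bound on $J$ by means of Lemma \ref{bethe}.

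The hypothesis of Lemma \ref{sharp} holds with $\delta=1$ when the parameter is the field. Therefore
\begin{equation}\label{chi}
\theta(J)=0\quad\Longrightarrow\quad \mu^+_{J,h}(|K|)<\infty\ \text{ for every }h>0.
\end{equation}
Let $B_k$ and $S_k$ be the ball and the sphere of radius $k$ about $o$.

\begin{lemma}\label{growth}
If $\theta(J)=0$, then $q\leq1/\lambda$, $J>J_c$ and $e^{2J}>n/(n-2)$.
\end{lemma}

\begin{proof}
Work with a field $h>0$. By the FKG inequality, all spins on a given path of length $k$ are $-1$ with probability at least $\mu^+_{J,h}(\sigma_o=-1)q^k$. By \eqref{chi}, the sum $\sum_kq^k|S_k|=(1-q)\sum_kq^k|B_k|$ is finite. Lemma \ref{iso} gives $|B_k|\geq\lambda^k$, so $q<1/\lambda$. Letting $h\downarrow0$ proves the first claim.

If $J\leq J_c$, then $q\geq\mu_J^+(\sigma_o=-1)=1/2>1/\lambda$ by Lemma \ref{cont}. Hence $J>J_c$. The last claim follows from the classical bound $\tanh J_c\geq1/(n-1)$; see \cite{Fi}.
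\end{proof}

\begin{lemma}\label{seven}
Let $n=7$. If $q>0.316$ and $b>0.259$, then $\theta(J)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{cont}, the two inequalities remain true for some $h>0$. By \eqref{chi}, it suffices to show that $K$ has infinite mean size under $\mu=\mu^+_{J,h}$.

For $k\geq1$ the sphere $S_k$ is a cycle. Each $w\in S_k$ has one or two neighbors in $S_{k-1}$, and we call this number its \df{type}. Two vertices of type 2 in $S_k$ are never adjacent. Let $w^-,w^+$ be the neighbors of $w$ in $S_k$. The neighbors of $w$ in $S_{k+1}$ form a path $y_0,\ldots,y_l$, where $l=3$ if $w$ has type 1 and $l=2$ if $w$ has type 2. The ends $y_0$ and $y_l$ have type 2 and are adjacent to $w^-$ and $w^+$ respectively. The other $y_j$ have type 1.

Put $\alpha(y)=\mu(y\in K)$ and $\beta(y,y')=\mu(y\in K\text{ or }y'\in K)$. Also put
\[
\gamma^\pm(w)=\mu(w^\pm\in K,\ \sigma_w=+1)=\beta(w,w^\pm)-\alpha(w).
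\]
We claim that
\begin{equation}\label{rec}
\begin{aligned}
\alpha(y_j)&\geq q\,\alpha(w)+b^{j+1}\gamma^-(w),\\
\beta(y_j,y_{j+1})&\geq\big(q+(1-q)b\big)\alpha(w)+b^{j+1}\gamma^-(w).
\end{aligned}
\end{equation}
The first terms bound the contribution of $\{w\in K\}$, by the FKG inequality conditioned on $\sigma_w=-1$. The second terms bound the probability of the disjoint event that $w^-\in K$, $\sigma_w=+1$ and $\sigma_{y_0}=\cdots=\sigma_{y_j}=-1$. To see this, add the vertices $y_i$ one at a time, with $y_{-1}=w^-$. The FKG inequality, conditioned on $\sigma_w=+1$ and $\sigma_{y_{i-1}}=-1$, shows that each step has conditional probability at least $b$. The mirror images of \eqref{rec}, with $\gamma^+$, hold in the same way.

Let $X_1$ and $X_2$ be the sums of $\alpha$ over the vertices of $S_k$ of types 1 and 2. Let $X_3$ be the sum of $\beta$ over the edges of $S_k$ with both ends of type 1, and $X_4$ the sum over its other edges. The sums of $\gamma^-+\gamma^+$ over the vertices of types 1 and 2 are
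\[
\Gamma_1=2X_3+X_4-2X_1\geq0,\qquad\Gamma_2=X_4-2X_2\geq0 .
\]
For each vertex and edge of $S_{k+1}$, apply \eqref{rec} from the nearer end of the path $y_0,\ldots,y_l$. Average the two bounds when the ends are equally near, and average over the two choices of $w$ for a vertex of type 2. With primes denoting the sums over $S_{k+1}$, we obtain
\begin{align*}
X_1'&\geq0.316(2X_1+X_2)+0.067(\Gamma_1+\Gamma_2/2),\\
X_2'&\geq0.316(X_1+X_2)+0.259(\Gamma_1+\Gamma_2)/2,\\
X_3'&\geq0.493X_1+0.067\,\Gamma_1/2,\\
X_4'&\geq0.986(X_1+X_2)+0.259(\Gamma_1+\Gamma_2).
\end{align*}
That is, $X'\geq QX$ coordinatewise, where
\[
Q=\begin{pmatrix}0.498&0.249&0.134&0.1005\\0.057&0.057&0.259&0.259\\0.426&0&0.067&0.0335\\0.468&0.468&0.518&0.518\end{pmatrix}.
\]
For $v=(1,0.84,0.535,2.33)^{T}$ we have $Qv\geq(1.013,0.846,0.539,2.345)^{T}\geq v$. The entries of $Q$ are nonnegative, and all coordinates of $X$ are positive when $k=2$. Hence $X_1$ is bounded away from zero as $k\to\infty$, and $\mu(|K|)=\infty$.
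\end{proof}

Under $\mu_J^+$, let $\pi_j$ be the probability that the spins on a face form a specified pattern with $j$ minus signs. Put $\omega_j=\pi_{j+1}/\pi_j$ for $j=0,1,2$. Then
\begin{equation}\label{odds}
a=\frac1{1+\omega_0},\qquad b=\frac{\omega_1}{1+\omega_1},\qquad
\frac r{1-r}=\frac{\omega_0(1+\omega_1)}{1+\omega_0},\qquad
\frac q{1-q}=\frac{\omega_1(1+\omega_2)}{1+\omega_1}.
\end{equation}

\begin{lemma}\label{ratio}
We have $q/(1-q)\geq e^{4J}r/(1-r)$. If $n=7$, then $\omega_1\geq R\omega_0$ and $\omega_2\geq R\omega_1$, where
\[
R=e^{4J}\Big(1+\frac{\sinh^2 2J}{\cosh^2 5J}\Big).
\]
Moreover, $R>2.24$ when $e^{2J}\geq1.45$.
\end{lemma}

\begin{proof}
We argue in finite volume and pass to the limit. The cross ratio of a positive weight at two sites, with the other spins fixed, is the product of its values at $++$ and $--$ divided by the product of its values at $+-$ and $-+$. The FKG lattice condition says that all cross ratios are at least $1$, and it is inherited by marginals \cite{KR}. If the cross ratio at $x,y$ is always at least $R_0$, we may apply this fact to the weight multiplied by $R_0^{-\sigma_x\sigma_y/4}$. It follows that the bound $R_0$ is also inherited by every marginal containing $x$ and $y$. For an edge $xy$ we may take $R_0=e^{4J}$, which proves the first claim.

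Let $n=7$, let $\{x,y,z\}$ be a face, and let $w\neq z$ be the other common neighbor of $x$ and $y$. Summing out $\sigma_w$ produces the factor $2\cosh J(\sigma_x+\sigma_y+S)$, where $S$ is a sum of five other spins. Its cross ratio at $x,y$ is $1+\sinh^2(2J)/\cosh^2(JS)$. We may therefore take $R_0=R$. On the face this gives $\pi_0\pi_2\geq R\pi_1^2$ and $\pi_1\pi_3\geq R\pi_2^2$.

At $e^{2J}=1.45$ we have $R>2.244$. On $1.45\leq e^{2J}\leq1.5$ the function $R$ is increasing, because $2\coth2J>1/J>5\tanh5J$ there. For $e^{2J}\geq1.5$ we have $R\geq e^{4J}\geq2.25$.
\end{proof}

For a ferromagnetic Ising model on a finite graph with real external fields $g=(g_v)$, write $\langle\sigma_x\rangle_g=\tanh H_x(g)$.

\begin{lemma}\label{dss}
If $h_v\geq0$ for all $v$, then $H_x(h+g)+H_x(h-g)\leq2H_x(h)$ for every $g$.
\end{lemma}
\begin{proof}
Ding, Song and Sun \cite[Theorem 1.1]{DSS} prove that $\langle\sigma_x\rangle_{h+g}+\langle\sigma_x\rangle_{h-g}\leq2\langle\sigma_x\rangle_h$. Changing $g_x$ does not change $H_x(h+g)+H_x(h-g)$. Choose $g_x$ so that the two terms are equal.
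\end{proof}

The next lemma is a variant of the Bethe bound on the magnetization \cite{Kr}. Its proof uses the telescoping product of Weitz \cite{We}.

\begin{lemma}\label{bethe}
If $n=7$ and $e^{2J}\leq1.45$, then $\omega_1\geq1.21^{-5}>0.385$.
\end{lemma}

\begin{proof}
Let $\{o,y,z\}$ be a face, and let $h\geq0$ be the fields induced on $B_L$ by the ``$+$''-boundary conditions. They vanish on $B_{L-1}$. For $U\subseteq B_L$, write $H^U_v$ for $H_v$ in the graph induced by $U$. Put $\phi(H)=\tanh^{-1}(\tanh J\tanh H)$. This function is odd and increasing, and it is concave on $[0,\infty)$. Hence $\phi(H')+\phi(H'')\leq2\phi(H)$ whenever $H\geq0$ and $H'+H''\leq2H$.

Let $v\in U\cap B_{L-1}$ have neighbors $v_1,\ldots,v_l$ in $U$, and let $U'=U\setminus\{v\}$. Then $\exp(2H_v^U(h))$ is the ratio of two partition functions on $U'$, with an additional field $+J$, respectively $-J$, at every $v_i$. Change these fields one at a time, first in increasing and then in decreasing order of $i$. Averaging the logarithms of the two telescoping products gives
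\[
H_v^U(h)=\frac12\sum_{i=1}^l\Big[\phi\big(H_{v_i}^{U'}(h+g^i)\big)+\phi\big(H_{v_i}^{U'}(h-g^i)\big)\Big]\leq\sum_{i=1}^l\phi\big(H_{v_i}^{U'}(h)\big).
\]
Here $g^i$ equals $J$ at $v_j$ for $j<i$, equals $-J$ at $v_j$ for $j>i$, and vanishes elsewhere. The inequality uses Lemma \ref{dss}.

We iterate this bound, starting from $v=o$ and $U=B_L\setminus\{y,z\}$. The first step has five terms and each later step has at most six. Since $\phi\leq J$, we get $H_o^U(h)\leq5\varphi_{L-1}$, where $\varphi_0=J$ and $\varphi_{k+1}=\phi(6\varphi_k)$. The sequence $\varphi_k$ decreases to a fixed point $\varphi$ of the concave map $H\mapsto\phi(6H)$. At $e^{2H}=1.21$ we have
\[
e^{2\phi(6H)}=\frac{e^{2J}1.21^6+1}{1.21^6+e^{2J}}\leq\frac{1.45\cdot1.21^6+1}{1.21^6+1.45}<1.21 ,
\]
where $1.21^6=3.138428\ldots$. By concavity, $e^{2\varphi}<1.21$.

Finally, conditioning on $(\sigma_y,\sigma_z)=(-1,+1)$ adds some fields $g$ on $U$. The reflection of $G$ that fixes $o$ and exchanges $y$ and $z$ takes $h+g$ to $h-g$. Lemma \ref{dss} then gives $H_o^U(h+g)\leq H_o^U(h)$. Letting $L\to\infty$, we obtain $\omega_1\geq e^{-10\varphi}>1.21^{-5}$.
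\end{proof}

\begin{proposition}\label{apr}
If $\theta(J)=0$, then $J$ is admissible, and all the inequalities in Definition \ref{adm} are strict.
\end{proposition}

\begin{proof}
By Lemmas \ref{growth} and \ref{ratio}, we have $e^{2J}>n/(n-2)$ and
\[
\frac r{1-r}\leq\frac{(n-2)^2}{n^2(\lambda-1)}.
\]
For $n=8$ the right side is less than $0.206$, so $r<0.171$. For $n\geq9$ it is less than $3/(2n)$, because $\lambda-1\geq n-5.25$. This settles $n\geq8$.

Let $n=7$, so that $e^{2J}>1.4$. By \eqref{odds} and Lemma \ref{ratio},
\[
\frac q{1-q}\geq\frac{\omega_1(1+R\omega_1)}{1+\omega_1},
\]
and the right side increases with $\omega_1$ and $R$. If $e^{2J}\leq1.45$, then $R\geq1.96$, and $\omega_1>0.385$ by Lemma \ref{bethe}. This gives $q>0.327$ and $b>0.277$, contrary to Lemma \ref{seven}. Hence $e^{2J}>1.45$ and $R>2.24$.

If $\omega_1\geq0.35$, then $q>0.3162$ and $b>0.2592$, again contrary to Lemma \ref{seven}. Hence $\omega_1<0.35$ and $\omega_0<0.35/2.24=0.15625$. By \eqref{odds}, $a>0.8648$ and $r<0.1544$.
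\end{proof}

\section{Coupling constants with an infinite ``$-$''-cluster}\label{s:inf}

In this section, we assume that $\theta(J)>0$. Lemma \ref{coex} is based on Zhang's argument \cite[Section 11.3]{Gr}; a related use of many alternating arms appears in \cite{GHZ}. Lemma \ref{open} shows that the assumption survives a small increase of $J$.

\begin{lemma}\label{coex}
If $\theta(J)>0$, then $(s_+,s_-,t)=(\infty,\infty,\infty)$ a.s.\ under every Gibbs measure $\mu$ with coupling constant $J$. Moreover, $\mu_J^+$-a.s.\ some ``$-$''-cluster has at least three ends.
\end{lemma}

\begin{proof}
Divide the cycle $S_{L+1}$ into $n$ consecutive arcs $I_1,\ldots,I_n$ that are permuted by the rotations about $o$. Let $A_j^\pm$ be the event that an infinite self-avoiding path of spins $\pm1$ starts in $I_j$ and avoids $B_L$. By ergodicity, $\mu_J^+(\bigcup_jA_j^-)\to1$ as $L\to\infty$. By symmetry and the FKG inequality, $\mu_J^+(A_j^-)\to1$ for each $j$. Since $\mu_J^-\prec\mu\prec\mu_J^+$, both $\mu(A_j^-)$ and $\mu(A_j^+)$ are at least $\mu_J^+(A_j^-)$. We can therefore fix $L$ so that
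\[
\mu(A_1^+\cap A_2^-\cap A_3^+\cap A_4^-\cap A_5^+\cap A_6^-)\geq\tfrac12 .
\]
Call $B_L$ a \df{fork} if this event occurs and all spins in $B_L$ are $-1$. The event depends only on spins outside $B_L$. By the Gibbs property, $B_L$ is a fork with probability at least some $\epsilon_0>0$ depending only on $n$, $J$ and $L$. The same bound holds for the ball of radius $L$ about any vertex.

At a fork, two of the six paths with the same sign cannot be joined by a path of that sign outside the ball. Such a connection, closed up through the ball, would enclose a path of the opposite sign. Hence a fork is adjacent to three distinct infinite ``$+$''-clusters, and it lies in a ``$-$''-cluster with at least three ends. The last claim of the lemma follows by ergodicity.

Take infinitely many disjoint balls of radius $L$. With probability at least $\epsilon_0$, infinitely many of them are forks. If also $s_+<\infty$, then three of these forks are adjacent to the same three ``$+$''-clusters. This gives a $K_{3,3}$ minor in the planar graph $G$, which is impossible. Hence $\mu(s_+=\infty)>0$.

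The event $\{s_+=\infty\}$ is a tail event, so it has probability one under every extremal Gibbs measure. By the extremal decomposition it has probability one under $\mu$. Exchanging the signs gives $s_-=\infty$ a.s., and Lemma \ref{contours} gives $t=\infty$ a.s.
\end{proof}

\begin{lemma}\label{forest}
Suppose that an $\mathrm{Aut}(G)$-invariant random subgraph of $G$ a.s.\ has a component with at least three ends. Then it contains a random forest $\mathcal F$, jointly invariant with it, such that $\EE[(\deg_{\mathcal F}o-2)\one_{\{o\in\mathcal F\}}]>0$.
\end{lemma}
\begin{proof}
The group $\mathrm{Aut}(G)$ is transitive and unimodular. Apply Lemma 7.4 and Theorem 7.2 of \cite{BLPS}, and discard the finite trees.
\end{proof}

\begin{lemma}\label{open}
If $J>0$ and $\theta(J)>0$, then $\theta(J+\epsilon)>0$ for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
There is an invariant coupling $\sigma\leq\sigma^h$ of $\mu_J^+$ and $\mu^+_{J,h}$. To obtain one, run the two heat-bath dynamics from the all-plus configuration with the same randomness, and take a subsequential limit. By Lemma \ref{cont}, $\PP(\sigma_o\neq\sigma_o^h)\to0$ as $h\downarrow0$.

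By Lemma \ref{coex}, we may apply Lemma \ref{forest} to the subgraph induced by the ``$-$''-spins of $\sigma$. Sample $\mathcal F$ conditionally independently of $\sigma^h$ given $\sigma$. Let $\mathcal F_h$ be obtained from $\mathcal F$ by deleting the vertices at which $\sigma^h=+1$. Since degrees are bounded,
\[
\EE\big[(\deg_{\mathcal F_h}o-2)\one_{\{o\in\mathcal F_h\}}\big]>0
\]
for all small $h$. A finite tree has average degree less than $2$. By the mass-transport principle, $\mathcal F_h$ has an infinite tree with positive probability. Thus $\mu^+_{J,h}(|K|=\infty)>0$ for all small $h$.

Finally, $(J+\epsilon)S\leq JS+n\epsilon$ for every sum $S$ of $n$ spins. Holley's inequality gives $\mu^+_{J+\epsilon}\prec\mu^+_{J,n\epsilon}$, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mono}}\label{s:proof}

In this section, we combine the preceding results. Put
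\[
\mathcal N=\{J\geq0:\theta(J)=0\},\qquad J_*=\inf\mathcal N .
\]
We begin with Part IV, which shows in particular that $0<J_*<\infty$.

\subsection{Proof of Part IV of Theorem \ref{main}}
Given that one neighbor of $x$ has spin $-1$, the sum of the spins adjacent to $x$ is at most $n-2$. Hence $q/(1-q)\geq e^{-2(n-2)J}$. For $J\in\mathcal N$, Lemma \ref{growth} gives $q/(1-q)\leq1/(\lambda-1)$. This proves the lower bound.

For the upper bound we use a Peierls argument. Suppose that $e^{-2J(\lambda-1)}\leq1/(e\lambda)$, and put $\rho=e^{-1}(1-1/\lambda)^{1-\lambda}<1$. Let $U\ni o$ be finite and connected. Flipping the spins in $U$ shows that $\mu_{\Lambda,J}(K=U)\leq e^{-2J|\partial U|}$. Since $|\partial U|\geq(\lambda-1)|U|$, we obtain
\[
\mu_{\Lambda,J}(K=U)\leq\rho^{|U|}\,\lambda^{-|U|}(1-1/\lambda)^{|\partial U|}.
\]
The product of the last two factors is the probability that the open cluster of $o$ equals $U$ in Bernoulli site percolation with parameter $1/\lambda$. Summing over $U$ gives $\mu_{\Lambda,J}(|K|\geq m)\leq\rho^m$ for all $\Lambda$. Hence $J\in\mathcal N$.

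\subsection{Proof of Theorem \ref{mono}}
Let $J\in\mathcal N$. By Proposition \ref{apr}, $J$ is admissible, and so is every $J'\geq J$. By Proposition \ref{crit}, inequality \eqref{diff} holds on $[J,\infty)$. Its right side is nonnegative by the FKG inequality. Integrating and letting $\Lambda\uparrow V$ gives $\mu_J^+\prec\mu_{J'}^+$, so that $J'\in\mathcal N$. Therefore $(J_*,\infty)\subseteq\mathcal N$. Lemma \ref{open} now rules out $\theta(J_*)>0$, and so
\begin{equation}\label{N}
\mathcal N=[J_*,\infty).
\end{equation}
By Proposition \ref{apr}, the inequalities in Definition \ref{adm} are strict at $J_*$. By Lemma \ref{cont}, $J_*-\epsilon$ is admissible for some $\epsilon>0$. Proposition \ref{crit} gives \eqref{diff} on $[J_*-\epsilon,\infty)$, and the stochastic domination follows as above.

\subsection{Proof of Parts I--III of Theorem \ref{main}}
By \eqref{N} and Lemma \ref{growth}, we have $J_*>J_c$. Part I follows from \eqref{N} and Lemma \ref{coex}.

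Let $J\geq J_*$. Then $s_-=0$ $\mu_J^+$-a.s., so Lemma \ref{contours} gives $t=0$ and $s_+\leq1$. Since $J>J_c$, the wired random cluster representation has an infinite open cluster, and all its vertices have spin $+1$. Hence $s_+=1$. The statement for $\mu_J^-$ follows by symmetry. This proves Part II.

By Theorem \ref{mono}, Lemma \ref{sharp} applies with parameter $J\in[J_*-\epsilon,\infty)$. Part (a) of that lemma gives the exponential decay. Part (b), with $\tau'\uparrow J_*$, gives the linear lower bound on $\theta$. Finally, $\theta$ is the infimum over $m$ of the continuous functions $\mu_J^+(|K|\geq m)$. It is therefore upper semicontinuous, and $\theta(J)\to\theta(J_*)=0$ as $J\uparrow J_*$. This proves Part III. \hfill$\Box$

\appendix
\section{Deterministic results about boundaries and contours}\label{s:app}

In this section, we prove the two combinatorial statements used above. We keep the notation $B(u)$ and $\nu(x,y)$ of Section \ref{s:cov}.

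\begin{lemma}\label{det}
Let $M\subset V$ be finite, and let $u:V\to[0,\infty)$ vanish outside $M$. Let $c_0>0$ and $c_1\geq0$ be such that $c=c_0+2c_1\leq1$ and $1/c_0-1/c\leq6/7$. If \eqref{harn} holds for all adjacent $x,y\in M$, then
\[
B(u)\geq\Big(\lambda-\frac1c\Big)\sum_yu(y).
\]
\end{lemma}

\begin{proof}
Let $\bar u(x)$ be the maximum of $u$ over $x$ and its neighbors. Applying Lemma \ref{iso} to the sets $\{u>\tau\}$ and integrating over $\tau>0$ gives
\begin{equation}\label{A1}
\sum_{x\in V}\bar u(x)\geq\lambda\sum_yu(y).
\end{equation}

Call a face $T$ a \df{boundary face} if exactly two of its vertices lie in $M$, and let $m(T)$ be the smaller value of $u$ at these two vertices. A nonempty subset $S$ of an $n$-cycle containing $l$ adjacent pairs satisfies $|S|\geq1+6l/7$. Indeed, either $l\leq|S|-1$ or $l=|S|=n\geq7$. For $z\notin M$, apply this to the neighbors of $z$ at which $u>\tau$. Integrating over $\tau$ and summing over $z$ gives
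\begin{equation}\label{A2}
B(u)\geq\sum_{z\notin M}\bar u(z)+\frac67\sum_Tm(T),
\end{equation}
where the last sum is over boundary faces.

It remains to bound $\bar u$ on $M$. Let $x\in M$. If $\bar u(x)=u(x)$, then $\bar u(x)\leq u(x)/c$. Otherwise choose a neighbor $y$ with $u(y)=\bar u(x)>u(x)$. Then $y\in M$, and \eqref{harn} can be rewritten as
\[
\bar u(x)\leq\frac{u(x)}c+\big(2-\nu(x,y)\big)\frac{c_1}c\,u(y).
\]
For each wing $\{z_i,v_i,w_i\}$ of $xy$ that is not contained in $M$, let $x$ \df{charge} one boundary face, as follows:
\begin{itemize}
\item $\{x,y,z_i\}$, if $z_i\notin M$;
\item $\{y,z_i,v_i\}$, if $z_i\in M$ and $v_i\notin M$;
\item $\{x,z_i,w_i\}$, if $z_i,v_i\in M$ and $w_i\notin M$.
\end{itemize}
The two wings lead to different faces. The vertices in $M$ of a charged face $T$ are equal or adjacent to $y$, so $m(T)\geq c_0u(y)$ by \eqref{harn}. In all cases, therefore,
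\[
\bar u(x)\leq\frac{u(x)}c+\frac{c_1}{cc_0}\sum_{T\text{ charged by }x}m(T).
\]

Given a boundary face $T$, let $T'$ be the other face containing the two vertices of $T\cap M$. If $x$ charges $T$, then both $x$ and its chosen neighbor $y$ belong to $T'$. Since $u(y)>u(x)$, a vertex of $T'$ at which $u$ is largest does not charge $T$. Thus $T$ is charged at most twice. As $2c_1/(cc_0)=1/c_0-1/c\leq6/7$, we obtain
\begin{equation}\label{A3}
\sum_{x\in M}\bar u(x)\leq\frac1c\sum_yu(y)+\frac67\sum_Tm(T).
\end{equation}
The lemma follows from \eqref{A1}, \eqref{A2} and \eqref{A3}.
\end{proof}

The following facts are also used in \cite{Li}.

\begin{lemma}\label{contours}
For every spin configuration on $G$ we have $s_++s_-\leq t+1$. If $t\geq1$, then $s_+\geq1$ and $s_-\geq1$.
\end{lemma}

\begin{proof}
The dual graph is cubic, so the contours are disjoint cycles and doubly infinite self-avoiding paths. The vertices of $G$ along either side of a contour are connected and have the same spin, and the two sides have opposite spins. This proves the second claim.

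If no contour separates two vertices, a path between them can be rerouted along the sides of the contours that it crosses, so the two vertices lie in the same cluster. A finite contour cannot separate two infinite clusters. Hence any two infinite clusters are separated by an infinite contour. When $t<\infty$, the infinite contours divide the plane into $t+1$ regions, and each region contains at most one infinite cluster.
\end{proof}

\end{document}
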